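\documentclass[12pt]{amsart}
\usepackage{amssymb, xcolor, ytableau, hyperref}
\ytableausetup{centertableaux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\pagestyle{plain}
\title{Growing Set-valued Skyline Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Monical used set-valued skyline fillings to decompose the symmetric
Grothendieck polynomial $G_\lambda$ into Lascoux atoms. We give a short,
self-contained proof of this theorem. When a filling is written from its
largest entry to its smallest, the conditions on triples and on free entries
become one rule: use the highest row of the required length. Set-valued reverse
tableaux obey a rule of the same kind, and the theorem follows because the
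existence of a row of a given length does not depend on the order of the rows.
The rule also shows quickly that the quasisymmetric Grothendieck functions are
a basis.
\end{abstract}

\maketitle

\section{Introduction}

The Schur function $s_\lambda$ enumerates semistandard tableaux and represents
a Schubert class in the cohomology of a Grassmannian. Its counterpart in
$K$-theory is the symmetric Grothendieck function $G_\lambda$ \cite{LS82},
which A.~Buch showed enumerates set-valued tableaux \cite{Buch}. In another
direction, $s_\lambda$ is a sum of the Demazure atoms of A.~Lascoux and
M.-P.~Sch\"utzenberger \cite{LS90}. S.~Mason described these atoms, and this
sum, in terms of skyline fillings \cite{Mason08,Mason09}.

C.~Monical \cite{Monical} joined the two theories. She defined Lascoux atoms by
means of set-valued skyline fillings and proved that $G_\lambda$ is a sum of
them. Our purpose is to give a simpler proof of her theorem. It starts from the
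definitions and assumes no earlier result, not even Mason's case of ordinary
fillings.

\subsection{Background}
Fix $n$, and let $\gamma=(\gamma_1,\dots,\gamma_n)$ be a \emph{weak
composition}, that is, a list of nonnegative integers. We write $|\gamma|$ for
their sum, $\gamma^+$ for the composition left after deleting the zeros, and
$\lambda(\gamma)$ for the partition obtained by sorting $\gamma^+$. The
\emph{skyline diagram} of $\gamma$ \cite{HHL} has a box $(r,k)$ in row $r$ and
column $k$ for $1\le k\le\gamma_r$, with rows numbered from the top. Each row
also has a \emph{basement} box $(r,0)$, which holds the number $r$.

Two rows $i<j$ give rise to \emph{triples} of boxes, of type A if
$\gamma_i\ge\gamma_j$ and of type B if $\gamma_i<\gamma_j$. In both pictures,
$c$ is in column $k$.
\[
\begin{array}{c@{\hspace{1in}}c}
\begin{ytableau} c & a \\ \none & \none[\vdots] \\ \none & b \end{ytableau}
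&
\begin{ytableau} b \\ \none[\vdots] \\ c & a \end{ytableau}
\\[.45in]
\text{Type A},\ \ 0\le k<\gamma_j & \text{Type B},\ \ 0\le k\le\gamma_i
\end{array}
\]
Given numbers $a\le c$ and $b$ in these boxes, the triple is a
\emph{coinversion triple} if $a\le b\le c$, and an \emph{inversion triple}
otherwise.

\subsection{Set-Valued Skyline Fillings}
A \emph{filling} $F$ puts a nonempty subset of $\{1,\dots,n\}$ in each box
outside the basement. The largest entry of a box is its \emph{anchor}, and the
others are \emph{free}. Let $F(r,k)$ denote the anchor of $(r,k)$, with
$F(r,0)=r$ and with $F(r,k)=0$ if there is no such box. Following
\cite{Monical}, call $F$ \emph{semistandard} if
\begin{itemize}
\item[(S1)] no number occurs twice in one column;
\item[(S2)] each entry, including those of the basement, is at least as large
as every entry of the box to its right;
\item[(S3)] the anchors form no coinversion triple; and
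\item[(S4)] each free entry $e$ of column $k$ lies in the highest row $r$ with
$F(r,k)>e\ge F(r,k+1)$.
\end{itemize}
The inequalities in (S4) say that $e$ would be free in $(r,k)$ and would not
violate (S2) there. The \emph{weight} of $F$ is the product of a factor $x_e$
for each entry $e$ outside the basement and a factor $\beta$ for each free
entry. The \emph{Lascoux atom} $\mathcal{L}_\gamma$ is the total weight of the
set ${\sf SetSkyFill}(\gamma)$ of semistandard fillings of shape $\gamma$.

A \emph{set-valued reverse tableau} is a filling of a partition shape, with no
basement, that satisfies (S2) and in which each entry exceeds every entry of
the box below it. As in \cite{Monical}, we take $G_\lambda$ to be the total
weight of the set ${\sf SetRT}(\lambda)$ of such tableaux of shape $\lambda$.
(Since $G_\lambda$ is symmetric, this is the formula of
\cite[Theorem 3.1]{Buch} with the alphabet reversed.)

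\subsection{Main Results}
We reprove \cite[Theorem 1.2]{Monical}, together with its bijective form
\cite[Theorem 2.4]{Monical}.

\begin{theorem}[Monical]\label{thm:main}
For every partition $\lambda$,
\[ G_\lambda=\sum_{\lambda(\gamma)=\lambda}\mathcal{L}_\gamma. \]
More precisely, there is a unique bijection from
$\bigcup_{\lambda(\gamma)=\lambda}{\sf SetSkyFill}(\gamma)$ to
${\sf SetRT}(\lambda)$ that preserves the set of anchors and the set of free
entries of each column outside the basement.
\end{theorem}

Appending a zero to $\gamma$ creates no triples and does not change
$\mathcal{L}_\gamma$. So letting $n\to\infty$ gives the same identity in
infinitely many variables.

The proof in \cite{Monical} applies Mason's bijection to the anchors, and then
uses a counting argument in each direction to make room for the free entries.
Mason's proof \cite[Section 3.1]{Mason08} works column by column and examines
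both types of triple, once for existence and again for uniqueness.

The work closest to ours is that of C.~Bessenrodt, K.~Luoto, and
S.~van Willigenburg \cite[Section 2]{BLvW}, on fillings without free entries.
They start from the single triple rule that J.~Haglund, K.~Luoto, S.~Mason, and
S.~van Willigenburg derived from (S3) by a case analysis
\cite[Lemma 4.2]{HLMvW}. They identify standard fillings with chains in a poset
of compositions, and recover Mason's bijection by standardizing and matching
sequences of columns. The idea of growing a filling and remembering only the
columns is theirs, and without free entries our Lemma~\ref{lem:sky} amounts to
a combination of these results. It is also well known that set-valued tableaux
grow by adding boxes and marking corners; see, for example, \cite{Yel}.

Two observations shorten the argument here. First, both types of coinversion
triple are steps of a single walk, namely the difference between the lengths of
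two growing rows. This replaces the case analysis. Second, (S4) is the same
growth rule as (S3), so free entries need no argument of their own. As a result
there is no standardization, no counting, and no inverse map to verify.

The growth rule also yields \cite[Theorem 1.5]{Monical}, which concerns the
\emph{quasisymmetric Grothendieck functions}
$\mathcal{G}_\alpha=\sum_{\gamma^+=\alpha}\mathcal{L}_\gamma$.

\begin{theorem}[Monical]\label{thm:quasi}
The $\mathcal{G}_\alpha$, for compositions $\alpha$ with at most $n$ parts, are
a $\mathbb{Z}[\beta]$-basis of the quasisymmetric polynomials in
$x_1,\dots,x_n$. In infinitely many variables, every quasisymmetric power
series over $\mathbb{Z}[\beta]$ is a unique, possibly infinite, linear
combination of the $\mathcal{G}_\alpha$.
\end{theorem}

Section 2 contains the whole proof of Theorem~\ref{thm:main}. In Section 3 we
deduce Theorem~\ref{thm:quasi} from the growth rule.

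\section{Combinatorial Lascoux Atoms}

Take a left-justified filling, with or without basement, that satisfies (S1)
and (S2). Write its entries one at a time \emph{from largest to smallest, and
equal entries from left to right}, including the basement. If $p$ and $q$ are
two entries and the column of $p$ is weakly left of that of $q$, then
\begin{equation}\label{eq:order}
p\text{ is written before }q\iff p\ge q.
\end{equation}
Hence each row is written box by box from left to right, and each box begins
with its anchor.

At any moment, the \emph{length} of a row is the column number of its last box
so far. Thus a skyline row \emph{appears}, with length $0$, when its basement
entry is written; before that we give it length $-1$. If there is no basement,
we start with infinitely many rows of length $0$. For $k\ge1$, an anchor of
column $k$ is written in a row of length $k-1$, and a free entry of column $k$
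is written in a row of length $k$. The rows that have this required length when
the entry is about to be written are \emph{available} to it.

A \emph{record} is a finite set of pairs $(e,k)$ with $1\le e\le n$ and
$k\ge1$, each marked as anchor or free. The record of a filling lists the value
$e$, the column $k$ and the mark of each entry outside the basement. It
determines the weight and the order of writing, but omits the rows.

Conversely, given a record, write its entries (and the basement, if any) in
order, each in an available row: an anchor in a new box, and a free entry in
the last box. If an available row exists at every step, the result satisfies
(S1) and (S2) and has the given record. Indeed, the numbers entering a row
decrease weakly, and those entering a column decrease strictly. The next two
lemmas say which rows to choose.

\begin{lemma}\label{lem:sky}
A skyline filling $F$ satisfying {\rm(S1)} and {\rm(S2)} is semistandard if and
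only if every entry outside the basement is written in its highest available
row.
\end{lemma}

\begin{proof}
By \eqref{eq:order}, row $r$ has length $k$ when a free entry $e$ of column $k$
is written exactly if $F(r,k)>e\ge F(r,k+1)$. So for free entries the rule is
(S4).

For anchors, fix rows $i<j$. From the moment row $j$ appears, let $d$ be the
length of row $j$ minus the length of row $i$. It starts at $1$, moves by steps
of $\pm1$, and ends at $\gamma_j-\gamma_i$. An anchor is written in row $j$
while row $i$ is available exactly when $d$ steps from $0$ to $1$. So we must
show that these rows contain a coinversion triple if and only if $d$ takes such
a step.

By \eqref{eq:order}, a triple of either type has $c\ge b\ge a$ exactly if $b$
is written between $c$ and $a$, that is, while the row of $c$ and $a$ has
length $k$.

If $\gamma_i\ge\gamma_j$, then $b$ is the entry that brings row $j$ to length
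$k+1$. So the coinversion triples correspond to the steps of $d$ from $0$ to
$1$, as required.

If $\gamma_i<\gamma_j$, then $b$ is the entry that brings row $i$ to length
$k$. So the coinversion triples correspond to the steps of $d$ from $1$ to $0$.
But now $d$ starts and ends positive, so it has a step from $1$ to $0$ if and
only if it has a step from $0$ to $1$.
\end{proof}

\begin{lemma}\label{lem:tab}
A filling without basement satisfying {\rm(S1)} and {\rm(S2)} is a set-valued
reverse tableau if and only if every anchor is written in its highest available
row and every free entry in its lowest.
\end{lemma}

\begin{proof}
The filling is a reverse tableau exactly if no box below the top row is begun
until the box above it exists and has all its entries. For anchors, this says
that the row lengths form a partition at all times, or equivalently that each
new box goes in the highest available row. Given this, rows of equal length are
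adjacent. So a free entry is written with no box yet below it exactly if its
row is the lowest available.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a record, and write it out both by the rule of Lemma~\ref{lem:sky} and by
the rule of Lemma~\ref{lem:tab}. Neither rule leaves any choice. So the record
belongs to exactly one semistandard skyline filling if the first construction
finds an available row at every step, and to none otherwise. The same holds for
reverse tableaux and the second construction.

Run the two constructions side by side. We claim that they always have the same
multiset of positive row lengths, and that if one fails then the other fails at
the same step. Both multisets start empty. An anchor $e$ of column $1$ can be
placed in both constructions: the tableau has empty rows, and row $e$ of the
skyline has just appeared. Any other entry needs a row of a specified positive
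length, and by induction such a row exists in both or in neither. Whichever
available rows are used, the two multisets change in the same way. This proves
the claim.

Thus a record belongs to a tableau of shape $\lambda$ if and only if it belongs
to a semistandard skyline filling of a shape $\gamma$ with
$\lambda(\gamma)=\lambda$. Matching equal records gives the bijection, and
equal records have equal weights.
\end{proof}

\begin{example}
Let $n=4$. The first line below is a record, with columns as subscripts and
anchors in bold. The other lines give the row lengths after each entry, with a
dot for a row that has not appeared.
\[
\begin{array}{l|ccccccc}
 & \mathbf{4}_1 & \mathbf{3}_1 & \mathbf{3}_2 & \mathbf{2}_2
 & \mathbf{1}_1 & 1_2 & \mathbf{1}_3\\ \hline
\text{skyline} & {\cdot}{\cdot}{\cdot}1 & {\cdot}{\cdot}11 & {\cdot}{\cdot}21
 & {\cdot}022 & 1022 & 1022 & 1032\\
\text{tableau} & 1 & 11 & 21 & 22 & 221 & 221 & 321
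\end{array}
\]
The resulting fillings have weight $\beta x_1^3x_2x_3^2x_4$:
\[
\begin{ytableau}
*(lightgray) 1 & \mathbf{1}\\
*(lightgray) 2\\
*(lightgray) 3 & \mathbf{3} & \mathbf{3}1 & \mathbf{1}\\
*(lightgray) 4 & \mathbf{4} & \mathbf{2}
\end{ytableau}
\qquad\longleftrightarrow\qquad
\begin{ytableau}
\mathbf{4} & \mathbf{3} & \mathbf{1}\\
\mathbf{3} & \mathbf{2}1\\
\mathbf{1}
\end{ytableau}
\]
\end{example}

\begin{remark}
By uniqueness, the bijection is the map $\hat\rho$ of \cite{Monical}. The proof
works for any rule that selects one available row for each free entry. In
particular it covers the variant of (S4) used by C.~Monical, O.~Pechenik, and
D.~Searles \cite[Definition 2.5]{MPS}, which selects the box with the least
anchor.
\end{remark}

\section{Quasisymmetric Grothendieck Functions}

For a composition $\delta$ with $\ell$ parts, let
$M_\delta=\sum_{i_1<\dots<i_\ell}x_{i_1}^{\delta_1}\cdots
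x_{i_\ell}^{\delta_\ell}$. A series is \emph{quasisymmetric} if it is a
possibly infinite linear combination of the $M_\delta$. We also set
$h(\delta)=\sum_i\binom{\delta_i+1}{2}$, the sum of the column numbers of the
boxes of $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
In the construction of Lemma~\ref{lem:sky}, an anchor of column $1$ starts a
row above all nonempty rows, and any other entry goes to the highest row of a
specified positive length. So the success of the construction, and the final
composition $\gamma^+$, depend only on the sequence of columns and marks in the
record. An increasing relabeling of the values preserves this sequence. Hence
$\mathcal{G}_\alpha$ is quasisymmetric.

Now let $\delta$ be a composition, and consider a filling counted by
$\mathcal{G}_\alpha$ that has $\delta_e$ copies of each value $e$. Then
$|\delta|\ge|\alpha|$, and $\max\delta\le\max\alpha$ by (S1). If
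$|\delta|=|\alpha|$, there are no free entries. Since the copies of $e$ lie in
distinct columns, we then have $h(\delta)\le h(\alpha)$, with equality only if
each $e$ occupies columns $1,\dots,\delta_e$. For that record the construction
succeeds and puts every $e$ in row $e$, so it contributes to
$\mathcal{G}_\alpha$ exactly when $\alpha=\delta$.

Order the compositions by increasing size and then by decreasing $h$, breaking
ties arbitrarily. We have shown that $\mathcal{G}_\alpha$ is $M_\alpha$ plus a
combination of later $M_\delta$ with $\max\delta\le\max\alpha$. Each
composition has finitely many predecessors, so this unitriangularity gives
existence and uniqueness of expansions in the $\mathcal{G}_\alpha$. In $n$
variables only compositions with at most $n$ parts occur. Finitely many of
these have a given bound on their largest part, so the expansion of a
polynomial is finite.
\end{proof}

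\end{document}
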